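\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Multiple packings and coverings by circles]{Unbounded gaps for multiple packings and coverings by circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $d_k$ be the largest density of a $k$-fold packing of the plane by unit discs, and let $D_k$ be the smallest density of a $k$-fold covering. We show that, for some absolute $c>0$ and all large $k$,
\[
 d_k\le k-c\log k\qquad\text{and}\qquad D_k\ge k+c\log k.
\]
The previous bounds, due to G.~Fejes T\'oth in 1976, differ from $k$ by $O(1/k)$. The main tools are a positive measure whose Fourier transform is divisible by that of the disc, and a dilation inequality for multiplicities of annuli.
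\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

By the theorems of Thue~\cite{Thue} and Kershner~\cite{Kershner}, the hexagonal lattice gives both the densest packing and the thinnest covering of the plane by equal circles. The same questions with multiplicity have been studied since the 1950s. A family of unit discs is a \emph{$k$-fold packing} if no point is interior to more than $k$ of them, and a \emph{$k$-fold covering} if every point lies in at least $k$ of them. Heppes~\cite{Heppes} and Danzer~\cite{Danzer} found that lattices are no longer optimal even for $k=2$. An account of the subject can be found in the book of Brass, Moser and Pach~\cite[Section~2.1]{BMP}. A basic question is how close a multiple packing or covering can come to an exact $k$-fold tiling when $k$ is large.

We write $B(z,r)$ for the closed disc with center $z$ and radius $r$, and $B=B(0,1)$. For a locally finite multiset $X\subset\R^2$ of centers, let
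\[
 N(z)=\#\{x\in X:|z-x|\le1\}.
\]
The upper and lower densities of the arrangement are the upper and lower limits of the mean of $N$ over $B(0,R)$ as $R\to\infty$. Let $d_k$ be the supremum of the upper densities of $k$-fold packings, and $D_k$ the infimum of the lower densities of $k$-fold coverings. Comparing areas gives
\[
 d_k\le k\le D_k.
\]
In the other direction, the classical error term $O(R^{2/3})$ in the circle problem is uniform in the center, so suitably scaled square lattices show that both densities are $k+O(k^{1/3})$.

In 1976, G.~Fejes T\'oth~\cite{FT} proved that
\[
 d_k\le\frac\pi6\cot\frac{\pi}{6k}
 \qquad\text{and}\qquad
 D_k\ge\frac\pi3\csc\frac{\pi}{3k}.
\]
These inequalities are sharp for $k=1$, but their gain over the area bound is only of order $1/k$. For lattice arrangements, Bolle~\cite{Bolle} obtained a gain of order $k^{1/4}$. For general arrangements and large $k$, we know of no improvement on Fejes T\'oth's bounds. They leave open whether $k-d_k$ and $D_k-k$ tend to infinity, and even whether they stay away from zero.

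We prove that both differences tend to infinity.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all sufficiently large $k$,
\[
 d_k\le k-c\log k\qquad\text{and}\qquad D_k\ge k+c\log k.
\]
\end{theorem}

The sign of $N-k$ plays no role in the argument. What we prove is that, for every locally finite $X$ and every sufficiently large real $k$,
\begin{equation}\label{eq:mean}
 \liminf_{R\to\infty}\frac1{\pi R^2}\int_{B(0,R)}|N-k|\ge c\log k.
\end{equation}
The centers may repeat or cluster, and need not be periodic. We do not determine the true order of the two differences, and we expect it to be a power of $k$.

The method also applies to discrepancy with respect to discs of \emph{one radius}. For a set $P$ of $n$ points in $\T^2=\R^2/\Z^2$ and $0<r\le1/2$, let
\[
 \mathcal D_r(z)=\#(P\cap B(z,r))-\pi r^2n.
\]
The lower bound of order $n^{1/4}$ due to Beck~\cite{Beck} uses an average over radii, and Montgomery~\cite[Chapter~6]{Montgomery} showed that the two radii $1/4$ and $1/2$ suffice. With one radius, the zeros of the Bessel function obstruct these proofs. See~\cite{Beck88} for related results, and Bilyk, Mastrianni and Steinerberger~\cite{BMS} for a discussion of the problem and for special radii on the sphere. We obtain a power of $n$ at every radius, although with a smaller exponent.

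\begin{theorem}\label{thm:torus}
There is an absolute constant $c>0$ such that, whenever $r^2n$ is sufficiently large,
\[
 \|\mathcal D_r\|_{L^1(\T^2)}\ge c\log(r^2n)
 \qquad\text{and}\qquad
 \|\mathcal D_r\|_{L^2(\T^2)}\ge c(r^2n)^{1/6}.
\]
\end{theorem}

\subsection*{Organization}
Section~\ref{sec:setup} states a local form of both theorems and outlines its proof. In Section~\ref{sec:measure} we construct the positive measure and use it to count centers in thin annuli and small discs. Section~\ref{sec:dilation} contains the dilation inequality, and Section~\ref{sec:widths} applies it along a geometric sequence of widths. The theorems are deduced in Section~\ref{sec:proof}.

\section{Setup and overview of the proof}\label{sec:setup}

All constants implied by $\ll$, $\gg$ and $O(\cdot)$ are absolute, and $a_+=\max\{a,0\}$. Sums and counts over $X$ include multiplicity. Until Section~\ref{sec:proof}, the multiset $X$ is finite and $k$ is a sufficiently large real number. Put
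\[
 f=N-k,\qquad \jb z=1+|z|,\qquad W(z)=e^{-|z|}.
\]
We often use that $W(z)\ll W(z')$ when $|z-z'|\ll1$. Both theorems follow from the next statement by averaging over translations.

\begin{proposition}\label{prop:local}
For every finite multiset $X$ and every sufficiently large $k$,
\[
 \int_{\R^2}|f(z)|\jb z^{-3}\dd z\gg\log k
 \qquad\text{and}\qquad
 \int_{\R^2}f^2W\gg k^{1/3}.
\]
\end{proposition}

For $\delta\ge0$, define the annulus
\[
 A(x,\delta)=\{z:\bigl||z-x|^2-1\bigr|\le\delta\}
\]
and the counting functions
\[
 M_\delta(z)=\#\{x\in X:z\in A(x,\delta)\},\qquad
 n_\delta(z)=\#\{x\in X:|z-x|\le\delta\}.
\]
If $\alpha,\beta\in[0,1]$, $z\in A(x,\alpha)$ and $|z-z'|\le\beta$, then $|z-x|^2$ and $|z'-x|^2$ differ by at most $\beta(2\sqrt2+\beta)\le4\beta$. Thus
\begin{equation}\label{eq:move}
 M_\alpha(z)\le M_{\alpha+4\beta}(z')\qquad\text{if }|z-z'|\le\beta.
\end{equation}
A disc containing exactly one of $z$ and $z+v$ has a boundary point between them. The same calculation therefore gives, for $0<\delta\le1$,
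\begin{equation}\label{eq:jump}
 |f(z+v)-f(z)|\le M_\delta(z)\qquad\text{if }|v|\le\delta/4.
\end{equation}

Here is the source of the logarithm. A typical segment of length $\delta$ meets about $T=k\delta$ circles, and $f$ jumps by $\pm1$ at each of them. We therefore expect the increments of $f$ at distance $\delta$ to have mean square at least of order $T$. If increments of size $O(T)$ account for this mean square, then the mean of
\[
 \frac{\min\{|f|,T\}^2}{T}
\]
is bounded below. When $T$ runs through a geometric sequence, these expressions sum to $O(|f|)$. Hence each width contributes a constant to the mean of $|f|$, and there are about $\log k$ widths. There are three obstacles.

First, the jumps across two nearly tangent circles cancel. On the Fourier side, $\widehat{\one_B}$ vanishes on infinitely many circles, which is the familiar failure of the Pompeiu property for discs~\cite{Zalcman}. We get around this by using that $X$ defines a \emph{positive} measure, in the spirit of linear programming bounds. Lemma~\ref{lem:measure} produces a positive measure of the form $\gamma*\one_B$ that is large both on the unit circle and near the origin. As a result, a single convolution $F_\delta$ of $f$ controls both $M_\delta$ and $n_\delta$. Let $E(\delta)$ be the weighted mean square of $F_\delta$, divided by $k\delta$. Since $n_\delta(x)\ge1$ at each center, we obtain $E(\delta)\gg1$ once $\delta$ is well below $k^{-2/3}$.

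Second, the mean square might come from a few points near which far more than $T$ circles pass. We exclude this by comparing two widths. Along any one circle, the other annuli cut out arcs, and widening the annuli dilates these arcs. Hu and Jing~\cite{HJ} showed, in their work on the lonely runner problem, that the overlap of arcs above a given level grows at least linearly under dilation. It follows that the contribution of crowded points grows at least like $\delta^{3/2}$, which is faster than the normalizing factor $k\delta$. For a large constant $L$, such points therefore contribute at most $E(L\delta)/2$ to $E(\delta)$, and this is absorbed when we sum over the widths. A related passage to thicker tubes appears in the incidence estimates of Guth, Solomon and Wang~\cite{GSW}.

Third, this comparison gains nothing for circles with almost the same center. We show that clusters large enough to matter are essentially absent when $\delta\ge k^{-0.49}$. Running the argument in that range gives one width at which $E$ is small. This width then controls the clusters for all $\delta\ge k^{-0.71}$, which takes us past $k^{-2/3}$.

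\section{A positive measure divisible by the disc}\label{sec:measure}

We use the Fourier transform $\widehat u(\xi)=\int u(z)e^{-iz\cdot\xi}\dd z$. For radial $u$ we regard it as a function of $\rho=|\xi|$. If $\sigma_R$ is the uniform probability measure on the circle of radius $R$ about the origin, then
\[
 \widehat{\sigma_R}(\rho)=J_0(R\rho),\qquad
 \widehat{\one_{B(0,R)}}(\rho)=2\pi R\,J_1(R\rho)/\rho.
\]

\subsection{The construction}

We need some standard facts about Bessel functions~\cite[Sections~10.17, 10.21 and 10.22]{DLMF}. As $t\to\infty$,
\begin{align*}
 J_0(t)&=\sqrt{\frac2{\pi t}}\Bigl(\cos\bigl(t-\tfrac\pi4\bigr)
          +\frac1{8t}\sin\bigl(t-\tfrac\pi4\bigr)+O(t^{-2})\Bigr),\\
 J_1(t)&=\sqrt{\frac2{\pi t}}\Bigl(\cos\bigl(t-\tfrac{3\pi}4\bigr)+O(t^{-1})\Bigr).
\end{align*}
We have $J_0'=-J_1$ and $J_1'(t)=J_0(t)-J_1(t)/t$. All complex zeros of $J_1$ are real and simple, and the positive ones satisfy
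\[
 j_n=\Bigl(n+\frac14\Bigr)\pi-\frac3{8j_n}+O(n^{-2}).
\]
In particular, $J_0(j_n)^2\gg1/n$, and
\begin{equation}\label{eq:J1}
 |J_1(\rho)|\gg\rho^{-1/2}\min_n|\rho-j_n|\qquad(\rho\ge1).
\end{equation}
Finally, $\int_0^1J_0(j_nr)J_0(j_mr)\,r\dd r$ is $J_0(j_n)^2/2$ if $m=n$, and zero otherwise.

The shift by $\pi/4$ in $j_n$ is what makes the construction work. At these zeros, a circle of radius $5$ cancels the unit circle to leading order, and a circle of radius $4$ cancels a singularity at the origin. Both cancellations use positive coefficients.

\begin{lemma}\label{lem:measure}
There are a finite positive measure $\nu$ and a real distribution $\gamma$ on $\R^2$, both compactly supported, such that
\[
 \nu=\gamma*\one_B,\qquad
 \nu\ge\sigma_1+|z|^{-3/2}\one_B(z)\dd z,\qquad
 |\widehat\gamma(\xi)|\ll1+|\xi|.
\]
\end{lemma}

\begin{proof}
Substituting the expansion of $j_n$ into those of $J_0$ and $J_1$ gives, for a real constant $a$,
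\begin{align*}
 J_0(j_n)+\sqrt5\,J_0(5j_n)&=O(n^{-5/2}),\\
 J_0(4j_n)&=-\frac1{2\sqrt\pi}\,j_n^{-1/2}+a\,j_n^{-3/2}+O(n^{-5/2}),\\
 J_1(2j_n)/j_n&=(2\pi)^{-1/2}j_n^{-3/2}+O(n^{-5/2}).
\end{align*}
In the first line, the phases $j_n-\pi/4$ and $5j_n-\pi/4$ are within $O(1/n)$ of $n\pi$ and $(5n+1)\pi$. Thus the leading terms cancel and there is no term of order $n^{-3/2}$.

Let $\chi\ge0$ be a smooth compactly supported radial function equal to $1$ on $B$, and put $p(z)=|z|^{-3/2}\chi(z)$. The Fourier transform of $|z|^{-3/2}$ is $c_0\rho^{-1/2}$ with $c_0>0$. The function $(1-\chi)|z|^{-3/2}$ is smooth, and its derivatives of positive order are integrable. Hence $\widehat p(\rho)=c_0\rho^{-1/2}+O(\rho^{-4})$ for $\rho\ge1$. We may therefore choose $b\in\R$ so that the signed measure
\[
 \nu_0=\sigma_1+\sqrt5\,\sigma_5+p+2\sqrt\pi\,c_0\,\sigma_4+b\one_{B(0,2)}
\]
satisfies $\widehat{\nu_0}(j_n)=O(n^{-5/2})$.

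We remove the remaining error with a bounded function. The functions $u_n(z)=J_0(j_n|z|)\one_B(z)$ satisfy $|u_n|\le1$ and $\widehat{u_n}(j_m)=\pi J_0(j_n)^2\one_{m=n}$. The series
\[
 u=\sum_{n\ge1}\frac{\widehat{\nu_0}(j_n)}{\pi J_0(j_n)^2}\,u_n
\]
has coefficients $O(n^{-3/2})$, so it converges uniformly. The transform of $\nu_1=\nu_0-u$ then vanishes at every $j_n$.

Consider the quotient
\[
 \Gamma(\rho)=\frac{\widehat{\nu_1}(\rho)}{2\pi J_1(\rho)/\rho}.
\]
The numerator and denominator are even entire functions of exponential type. The zeros of the denominator are the simple zeros $\pm j_n$, so $\Gamma$ is even and entire. An entire quotient of two functions of exponential type again has exponential type~\cite[Chapter~I]{Levin}.

For real $\rho\ge1$, both $\widehat{\nu_1}(\rho)$ and its derivative are $O(\rho^{-1/2})$. For $\widehat p$ this was shown above. For its derivative and for all the other terms, it follows by integrating the bounds $|J_0(t)|,|J_1(t)|\ll t^{-1/2}$. The mean value theorem now gives
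\[
 |\widehat{\nu_1}(\rho)|\ll\rho^{-1/2}\min_n|\rho-j_n|.
\]
By \eqref{eq:J1}, we have $|\Gamma(\rho)|\ll1+|\rho|$ on the real line. Thus $\Gamma\bigl((\xi_1^2+\xi_2^2)^{1/2}\bigr)$ is an entire function of exponential type on $\mathbb C^2$ with polynomial growth on $\R^2$. By the Paley--Wiener--Schwartz theorem~\cite[Chapter~VII]{Schwartz}, it is the Fourier transform of a compactly supported distribution $\gamma_1$. This distribution is real, and $\nu_1=\gamma_1*\one_B$.

The only part of $\nu_1$ that may be negative is $b\one_{B(0,2)}-u$, a bounded function supported in $B(0,2)$. On that disc, $\one_{B(0,3)}*\one_B$ equals $\pi$. Hence $\gamma=\gamma_1+C\one_{B(0,3)}$ and $\nu=\gamma*\one_B$ have the required properties when $C$ is large enough.
\end{proof}

\subsection{Counting centers}

Fix a smooth compactly supported function $\varphi\ge0$ equal to $1$ on $B(0,3)$. For $0<\delta\le1$, write $\varphi_\delta(z)=\varphi(z/\delta)$ and define
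\[
 g_\delta=\delta^{-1}\gamma*\varphi_\delta,\qquad
 F_\delta=g_\delta*f,\qquad
 E(\delta)=\frac1{k\delta}\int F_\delta^2\,W.
\]
The smooth functions $g_\delta$ are supported in a fixed disc $B(0,R_0)$, and
\begin{equation}\label{eq:ghat}
 |\widehat{g_\delta}(\xi)|\ll\delta(1+|\xi|)(1+\delta|\xi|)^{-4}.
\end{equation}
Since $f$ is bounded, $E(\delta)$ is finite.

\begin{lemma}\label{lem:counts}
There is an absolute constant $C_0\ge1$ such that, for $0<\delta\le1$,
\begin{equation}\label{eq:counts}
 M_\delta\le C_0\bigl(k\delta+|F_\delta|\bigr),\qquad
 n_{2\delta}\le C_0\delta^{1/2}\bigl(k\delta+|F_\delta|\bigr)
\end{equation}
everywhere. Moreover,
\begin{equation}\label{eq:cluster}
 \frac1k\sum_{\substack{x\in X\\ n_\delta(x)>2C_0k\delta^{3/2}}}W(x)\,n_\delta(x)\ll E(\delta).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:measure} and \eqref{eq:ghat},
\[
 \delta^{-1}\sum_{x\in X}(\nu*\varphi_\delta)(z-x)=(g_\delta*N)(z)=F_\delta(z)+O(k\delta).
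\]
Each summand is at least $\nu(B(z-x,3\delta))\ge0$. If $z\in A(x,\delta)$, then $z-x$ is within $\delta$ of the unit circle, and this measure is $\gg\delta$. If $|z-x|\le2\delta$, it is at least $\nu(B(0,\delta))\gg\delta^{1/2}$. This gives \eqref{eq:counts}.

Let $U$ be the union of the discs $B(x,\delta)$ over the centers in \eqref{eq:cluster}. For such a center and $z\in B(x,\delta)$, we have $n_{2\delta}(z)\ge n_\delta(x)>2C_0k\delta^{3/2}$. By \eqref{eq:counts}, it follows that $n_{2\delta}\le2C_0\delta^{1/2}|F_\delta|$ on $U$. A point $z$ lies in at most $n_{2\delta}(z)$ of these discs. Averaging over each disc, we find that the sum in \eqref{eq:cluster} is
\[
 \ll\delta^{-2}\int_Un_{2\delta}^2\,W\ll\delta^{-1}\int F_\delta^2\,W=kE(\delta).\qedhere
\]
\end{proof}

In the other direction, $F_\delta$ is bounded in terms of $f$ and its increments.

\begin{lemma}\label{lem:upper}
For $0<\delta\le1$,
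\begin{equation}\label{eq:sup}
 |F_\delta(z)|\ll\delta^{-2}\int_{B(z,R_0)}|f|,
\end{equation}
and
\begin{equation}\label{eq:increments}
 k\delta E(\delta)\ll\delta^2\int f^2W
   +\sup_{|v|\le\delta/4}\int|f(z+v)-f(z)|^2\,W(z)\dd z.
\end{equation}
In particular, $k\delta E(\delta)\ll\int f^2W$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:ghat} gives $\|g_\delta\|_\infty\ll\delta^{-2}$, and hence \eqref{eq:sup}.

Let $\mathbb E_v$ denote the average over $|v|\le\delta/4$. By \eqref{eq:ghat},
\[
 |\widehat{g_\delta}(\xi)|^2\ll\delta^2+\min\{1,\delta|\xi|\}^2
 \ll\delta^2+\mathbb E_v|e^{iv\cdot\xi}-1|^2.
\]
Plancherel's theorem then gives, for every $u\in L^2(\R^2)$,
\[
 \|g_\delta*u\|_2^2\ll\delta^2\|u\|_2^2+\mathbb E_v\|u(\cdot+v)-u\|_2^2.
\]
Fix a smooth compactly supported $\psi$ equal to $1$ on $B(0,R_0+1)$. For $m\in\Z^2$, apply this inequality to $u=\psi(\cdot-m)f$. Then $g_\delta*u=F_\delta$ on $B(m,1)$. The difference $u(z+v)-u(z)$ vanishes unless $|z-m|\ll1$, and it is $O(|f(z+v)-f(z)|+\delta|f(z)|)$. Multiplying by $W(m)$ and summing over $m$ proves \eqref{eq:increments}.
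\end{proof}

\section{Dilation of annulus multiplicities}\label{sec:dilation}

In this section we study how the points lying in many annuli behave when the annuli are widened. The one-dimensional input is the following lemma of Hu and Jing~\cite[Lemma~4.3]{HJ}. Their proof uses a coloring of intervals; we include a short direct proof for completeness.

\begin{lemma}[Hu--Jing]\label{lem:arcs}
Consider finitely many arcs of a circle, and let $m_u(t)$ be the number of them containing $t$ after each is dilated by the factor $u$ about its midpoint. Let $s\ge1$, and suppose that every arc dilated by $s$ is shorter than the circle. Then, for every real $h\ge0$,
\[
 \int(m_s-h)_+\ge s\int(m_1-h)_+.
\]
\end{lemma}

\begin{proof}
Both sides are affine in $h$ between consecutive integers, so we may assume that $h$ is an integer. By continuity, we may also assume that the midpoints are distinct and the half-lengths $r_i$ are positive. The function $\Phi(u)=\int\min\{m_u,h\}$ is continuous and piecewise linear on $[1,s]$, and the endpoints of the arcs are distinct for all but finitely many $u$.

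For such a $u$, call an endpoint \emph{exposed} if it lies in fewer than $h$ of the other arcs. Then $\Phi'(u)$ is the sum of $r_i$ over the exposed endpoints. Fix $t$, and consider the arcs that contain $t$ and have an exposed right endpoint. Moving to the right from $t$, the first of these endpoints that we meet lies in all of these arcs. So there are at most $\min\{m_u(t),h\}$ of them. Integrating in $t$ shows that the sum of $2ur_i$ over the exposed right endpoints is at most $\Phi(u)$. The same holds for left endpoints. Therefore $u\Phi'(u)\le\Phi(u)$, and $\Phi(s)\le s\Phi(1)$. We subtract this from $\int m_s=s\int m_1$.
\end{proof}

Write $\omega(t)=(\cos t,\sin t)$ for $t\in\R/2\pi\Z$. The next lemma says that widening an annulus by a factor $4s^2$ stretches the arcs it cuts from a unit circle by a factor at least $s$. The square is needed for circles that are nearly tangent.

\begin{lemma}\label{lem:stretch}
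Let $s\ge1$ be an integer, let $\alpha>0$, and suppose that $|x-y|>2s^2\alpha$. The set of $t$ with $x+\omega(t)\in A(y,\alpha)$ is a union of at most two disjoint arcs. The dilate of each by the factor $s$ is shorter than the circle, and $x+\omega(t)\in A(y,4s^2\alpha)$ on this dilate.
\end{lemma}

\begin{proof}
Put $d=|x-y|$. For a suitable $t_0$,
\[
 q(t):=|x+\omega(t)-y|^2-1=d^2-2d\cos(t-t_0).
\]
The range of $q$ has length $4d>8s^2\alpha$. Thus $\{|q|\le\alpha\}$ is not the whole circle, and it has at most two components. Let $[t_1-\ell,t_1+\ell]$ be one of them, and write
\[
 q(t_1+\tau)=b_0+b_1\sin\tau+b_2(1-\cos\tau).
\]
Taking odd and even parts, we get $|b_0|\le\alpha$, $|b_1\sin\tau|\le\alpha$ and $|b_2|(1-\cos\tau)\le2\alpha$ for $|\tau|\le\ell$. Since $s$ is an integer, $|\sin s\tau|\le s|\sin\tau|$ and $1-\cos s\tau\le s^2(1-\cos\tau)$. Hence
\[
 |q(t_1+s\tau)|\le(1+s+2s^2)\alpha\le4s^2\alpha\qquad(|\tau|\le\ell).
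\]
This bound cannot hold on the whole circle, so $s\ell<\pi$.
\end{proof}

We measure the overlap of the annuli above level $h$ by
\[
 Q(\delta,h)=\int M_\delta\,(M_\delta-h)_+\,W
 =\sum_{x\in X}\int_{A(x,\delta)}(M_\delta-h)_+\,W.
\]

\begin{proposition}[Dilation inequality for annuli]\label{prop:dilation}
Let $s\ge1$ be an integer, let $\delta,h>0$, and suppose that $\eta=100s^2\delta\le1$. Then
\[
 Q(\delta,h)\ll s^{-3}Q(\eta,h/4)+\delta\sum_{x\in X}W(x)\bigl(n_\eta(x)-h/2\bigr)_+,
\]
with an implied constant independent of $s$.
\end{proposition}

\begin{proof}
For $\alpha\le1$, the points of $A(x,\alpha)$ have the form $x+\varrho\,\omega(t)$ with $|\varrho^2-1|\le\alpha$. On this range $|\varrho-1|\le\alpha$, and $\int\varrho\dd\varrho=\alpha$. Using \eqref{eq:move} with $\alpha=\beta=\delta$, we obtain
\begin{equation}\label{eq:tocircle}
 Q(\delta,h)\ll\delta\sum_{x\in X}W(x)\int\bigl(M_{5\delta}(x+\omega(t))-h\bigr)_+\dd t.
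\end{equation}

Fix $x$, and let $m_1(t)$ count the centers $y$ with $|y-x|>10s^2\delta$ and $x+\omega(t)\in A(y,5\delta)$. The centers with $|y-x|\le10s^2\delta$ number at most $n_\eta(x)$, so the integrand in \eqref{eq:tocircle} is at most
\[
 \bigl(n_\eta(x)-h/2\bigr)_++\bigl(m_1(t)-h/2\bigr)_+.
\]
The first term gives the sum in the statement.

For the second, apply Lemma~\ref{lem:stretch} with $\alpha=5\delta$. It shows that $m_1$ is the multiplicity function of a family of arcs, at most two for each $y$, whose dilates satisfy $m_s(t)\le2M_{\eta/5}(x+\omega(t))$. By Lemma~\ref{lem:arcs}, followed by \eqref{eq:move} with $\alpha=\beta=\eta/5$,
\begin{align*}
 \int(m_1-h/2)_+\dd t
 &\le\frac2s\int\bigl(M_{\eta/5}(x+\omega(t))-h/4\bigr)_+\dd t\\
 &\le\frac{10}{s\eta}\int_{A(x,\eta/5)}(M_\eta-h/4)_+.
\end{align*}
Multiply by $\delta W(x)$ and sum over $x$. Since $A(x,\eta/5)\subseteq A(x,\eta)$ and $\delta/(s\eta)=s^{-3}/100$, the total is $O(s^{-3}Q(\eta,h/4))$.
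\end{proof}

\section{Summing over the widths}\label{sec:widths}

We now bound a long sum of the quantities $E(\delta)$ by a weighted $L^1$ norm of $f$. The contribution of large clusters will be recorded by
\[
 H(\eta)=\frac1k\sum_{\substack{x\in X\\ n_\eta(x)>4C_0k\eta}}W(x)\,n_\eta(x).
\]

\subsection{Comparing consecutive widths}

\begin{proposition}\label{prop:sum}
There is an absolute constant $L\ge100$ such that, with $\delta_j=L^{-j}$, we have for every $J\ge1$
\[
 \sum_{j=1}^JE(\delta_j)\ll\int|f|W+\frac1k\int f^2W+\sum_{j=0}^{J-1}H(\delta_j).
\]
\end{proposition}

\begin{proof}
Let $s$, $\delta$ and $\eta$ be as in Proposition~\ref{prop:dilation}, and take $h=8C_0k\eta$. Wherever $M_\eta>h/4$, the first inequality in \eqref{eq:counts} gives $M_\eta\le2C_0|F_\eta|$. Thus $Q(\eta,h/4)\ll k\eta E(\eta)$, and Proposition~\ref{prop:dilation} yields
\begin{equation}\label{eq:Q}
 \frac{Q(\delta,h)}{k\delta}\ll\frac{E(\eta)}s+H(\eta).
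\end{equation}

Let $|v|\le\delta/4$. If $M_\delta(z)\le2h$, then \eqref{eq:jump} implies
\[
 |f(z+v)-f(z)|\le\min\{|f(z)|,2h\}+\min\{|f(z+v)|,2h\}.
\]
If $M_\delta(z)>2h$, it implies $|f(z+v)-f(z)|^2\le2M_\delta(z)(M_\delta(z)-h)$. Inserting these bounds in \eqref{eq:increments} and using \eqref{eq:Q}, we get
\[
 E(\delta)\le C\Bigl(\frac{E(\eta)}s+H(\eta)
   +\frac1{k\delta}\int\min\{|f|,2h\}^2W+\frac\delta k\int f^2W\Bigr),
\]
where $C$ does not depend on $s$. Fix an integer $s\ge2C$, and put $L=100s^2$. Then $h\ll k\delta$, so for every $j\ge1$,
\begin{multline*}
 E(\delta_j)\le\frac12E(\delta_{j-1})\\
 +O\Bigl(H(\delta_{j-1})+\int\frac{\min\{|f|,k\delta_j\}^2}{k\delta_j}\,W
   +\frac{\delta_j}k\int f^2W\Bigr).
\end{multline*}
Sum over $1\le j\le J$ and move the terms $E(\delta_j)/2$ with $j\ge1$ to the left. The remaining term $E(1)/2$ is $O(k^{-1}\int f^2W)$ by Lemma~\ref{lem:upper}. Finally, for every $a\ge0$,
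\[
 \sum_{j\ge1}\frac{\min\{a,k\delta_j\}^2}{k\delta_j}
 =\sum_{k\delta_j\le a}k\delta_j+\sum_{k\delta_j>a}\frac{a^2}{k\delta_j}\ll a.
\]
Taking $a=|f(z)|$ completes the proof.
\end{proof}

\subsection{Clusters of centers}

Put
\[
 \Delta=1+\int|f(z)|\jb z^{-3}\dd z,
\]
and assume in this subsection that $\Delta\le\log k$. Every unit disc containing $z$ lies in $B(z,2)$, so
\begin{equation}\label{eq:crude}
 N(z)\le\frac1\pi\int_{B(z,2)}N\ll k+\Delta\jb z^3\ll k\jb z^3.
\end{equation}
Hence $\int|f|W\ll\Delta$ and $\int f^2W\ll k\Delta$. Proposition~\ref{prop:sum} becomes
\begin{equation}\label{eq:sum}
 \sum_{j=1}^JE(\delta_j)\ll\Delta+\sum_{j=0}^{J-1}H(\delta_j).
\end{equation}

\begin{lemma}\label{lem:heavy}
If $\Delta\le\log k$, then $H(\eta)\ll\Delta/\log k$ for $k^{-0.71}\le\eta\le1$.
\end{lemma}

\begin{proof}
Suppose first that $\eta\ge k^{-0.49}$, and put $\alpha=\max\{\eta,k^{-1/3}\}$. Then $\alpha^{3/2}\le\eta$ and $\alpha^{-3/2}\le k^{1/2}$. By \eqref{eq:counts} and \eqref{eq:sup},
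\[
 n_\eta(x)\le n_{2\alpha}(x)
 \le C_0k\alpha^{3/2}+O\bigl(\alpha^{-3/2}\Delta\jb x^3\bigr)
 \le C_0k\eta+O\bigl(k^{1/2}\Delta\jb x^3\bigr).
\]
As $k\eta\ge k^{0.51}$, a center counted in $H(\eta)$ satisfies $\jb x^3\gg k^{0.01}/\log k$, and so $|x|\ge k^{0.003}$. By \eqref{eq:crude}, the disc $B(z,1)$ contains $O(k\jb z^3)$ centers. The exponential decay of $W$ therefore gives
\[
 H(\eta)\ll\sum_{\substack{x\in X\\ |x|\ge k^{0.003}}}\jb x^3e^{-|x|}\ll\frac1k.
\]
This proves the lemma in the first range.

By \eqref{eq:sum}, the sum of $E(\delta_j)$ over $j\ge1$ with $\delta_j\ge k^{-0.49}$ is now $O(\Delta)$. The interval $[k^{-0.49},k^{-0.48}]$ contains $\gg\log k$ of the widths $\delta_j$. One of them, say $\delta_*$, must satisfy
\[
 E(\delta_*)\ll\Delta/\log k.
\]
Let $k^{-0.71}\le\eta<k^{-0.49}$. Since $k\delta_*^{3/2}\le k^{0.28}$, every center counted in $H(\eta)$ has
\[
 n_{\delta_*}(x)\ge n_\eta(x)>4C_0k^{0.29}>2C_0k\delta_*^{3/2}.
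\]
Applying \eqref{eq:cluster} at the width $\delta_*$ gives $H(\eta)\ll E(\delta_*)\ll\Delta/\log k$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

It remains to compare the upper bounds for $E(\delta)$ with the lower bound supplied by individual centers.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
If $\int|f|W>k$, both assertions are immediate, the second by the Cauchy--Schwarz inequality. Otherwise, since $\int W=2\pi$,
\[
 \sum_{x\in X}W(x)\gg\int NW\ge2\pi k-k.
\]
Let $\delta\le(4C_0k)^{-2/3}$. Every center satisfies $n_\delta(x)\ge1>2C_0k\delta^{3/2}$, so all centers occur in \eqref{eq:cluster}. Consequently
\begin{equation}\label{eq:lower}
 E(\delta)\gg1\qquad\text{for }0<\delta\le(4C_0k)^{-2/3}.
\end{equation}
At the largest such $\delta$, Lemma~\ref{lem:upper} gives $\int f^2W\gg k\delta\gg k^{1/3}$. This is the second assertion.

For the first, it suffices to show that $\Delta\gg\log k$, and we may assume that $\Delta\le\log k$. Let $J$ be the largest index with $\delta_J\ge k^{-0.71}$. Then $J\ll\log k$, so \eqref{eq:sum} and Lemma~\ref{lem:heavy} give
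\[
 \sum_{j=1}^JE(\delta_j)\ll\Delta.
\]
Since $0.71>2/3$, the bound \eqref{eq:lower} applies to $\gg\log k$ of these terms. Hence $\Delta\gg\log k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be locally finite, let $R\ge8$, and let $N_R$ be the multiplicity function of the finite multiset $X\cap B(0,R-1)$. Then $0\le N_R\le N$. Moreover, $N_R=N$ on $B(0,R-2)$, and $N_R=0$ outside $B(0,R)$. Thus
\[
 |N_R(z)-k|\le|N(z)-k|\one_{|z|\le R}+k\one_{|z|>R-2}.
\]
Apply Proposition~\ref{prop:local} to this finite multiset, with the origin moved to a point $w$ with $|w|\le R/2$. We obtain
\[
 \log k\ll\int_{B(0,R)}|N(z)-k|\jb{z-w}^{-3}\dd z+\frac kR.
\]
Averaging over $w$ and letting $R\to\infty$ proves \eqref{eq:mean}.

For a $k$-fold covering, $N=k+|N-k|$, so its lower density is at least $k+c\log k$. For a $k$-fold packing, $N=k-|N-k|$ almost everywhere, so its upper density is at most $k-c\log k$.
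\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Take $X=r^{-1}(P+\Z^2)$ and $k=\pi r^2n$, so that $f(z)=\mathcal D_r(rz)$ almost everywhere. The function $N$ is bounded. By dominated convergence, both estimates in Proposition~\ref{prop:local} pass from the finite truncations of $X$ to $X$ itself, and likewise to each translate of $X$. Averaging over the translations in one period gives
\[
 \int_{\T^2}|\mathcal D_r|\gg\log k
 \qquad\text{and}\qquad
 \int_{\T^2}\mathcal D_r^2\gg k^{1/3}.\qedhere
\]
\end{proof}

\end{document}
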